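\documentclass[letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Complexity of Computing\\ Robust Mediated Equilibria in Ordinal Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A mediated equilibrium is robust if it holds for all utility functions that agree with given ordinal information. Conitzer showed that such equilibria can be computed in polynomial time when the information is a partial order over outcomes, or over distributions of outcomes, and that the problem is coNP-hard when disjunctions are allowed. His algorithms for partial orders optimize over exponentially or infinitely many constraints by means of separation oracles.

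We give a simpler proof of these results. One application of Farkas' lemma turns all the polynomial-time cases into the same linear program of polynomial size, so no oracle is needed. We also recover the original bounds on the oracles by direct arguments, and we obtain hardness in a game in which only one player has a choice.
\end{abstract}

\section{Introduction}

Advice on how to play a game should depend only on what is known about the players. Often, all that is known is a list of comparisons between outcomes. \citet{Conitzer24} showed that such a list can justify even randomized play, if there is a mediator who acts for the players and punishes anyone who opts out~\citep{Monderer09}. A plan for the mediator is a {\em robust equilibrium} if opting out is unprofitable under every utility function that agrees with the list. This amounts to infinitely many conditions, but a short calculation may verify all of them at once.

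Figure~\ref{fi:intro} gives an example.
\begin{figure}[h]
\begin{center}
\begin{tabular}{| c | c |}\hline
$o_1$ & $o_2$\\ \hline
$o_2$ & $o_1$\\ \hline
$o_3$ & $o_4$\\ \hline
\end{tabular}
\end{center}
\caption{The row player is known to satisfy $o_1 \succeq o_3$ and $o_2 \succeq o_4$. Nothing is known about the column player.}
\label{fi:intro}
\end{figure}
Let the mediator produce $o_1$ and $o_2$ with probability $1/2$ each. If the row player opts out, the mediator picks a column uniformly at random. If the column player opts out, it picks one of the first two rows uniformly at random. The only deviation that affects the distribution of outcomes is the bottom row. The mediator's distribution minus the distribution after that deviation is
\[
\tfrac12 (o_1-o_3) + \tfrac12 (o_2-o_4).
\]
This is a nonnegative combination of exchanges that the row player is known to accept, so the plan is a robust equilibrium. Our proof rests on the fact that every robust equilibrium is certified by such identities, whose coefficients can be made variables of a linear program (LP).

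{\bf Background on robust equilibria.} The main result of \citet{Conitzer24} classifies four computational problems according to the language in which preferences are given. The problems are tractable for total orders, partial orders, and partial orders over distributions (Theorems 2--4 there), and coNP-hard for conjunctions of disjunctions of comparisons (Theorem 5 there). Each tractable case has its own proof. Total orders are handled by stochastic dominance. For partial orders, a perturbation argument restricts attention to $0/1$ utilities. Finding a violated constraint is then reduced to a mechanism design problem, which \citet{Zhang21} solve by maximum flow. For distributions, a violated constraint is found by an auxiliary LP. In the last two cases, polynomial running time depends on the equivalence of separation and optimization~\citep{GLS81}. We know of no other proof of these results; the later work of \citet{Gemp26} discusses the concept but studies a different one.

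{\bf Background on duality.} Our tools are classical. The description of incomplete preferences over lotteries by a cone goes back to \citet{Aumann62} (see also \citealp{Dubra04}), and Lemma~\ref{le:exchange} is its finitely generated case. For pure outcomes, that lemma is the flow form of the theorem of \citet{Strassen65}, which \citet{Gabrielli19} derive from Farkas' lemma in the same way. The network in Lemma~\ref{le:flow} is essentially that of \citet{Picard76}, and \citet{Sauro17} gives a related matching test for comparing lotteries. Replacing a polyhedral family of constraints by dual variables is standard in robust optimization~\citep{BenTal99}, and has been applied to games by \citet{Aghassi06}. Our contribution is to use these ideas to shorten the proof of the classification.

{\bf Our results.} Theorem~\ref{th:main} gives one explicit LP of polynomial size for all three tractable cases. Its proof takes a few lines and is the entire proof of polynomial-time solvability. The original theorems also bound the size of the LP for total orders and the sizes of the oracle problems for partial orders. We recover these bounds in Theorems~\ref{th:total}--\ref{th:dist}, and prove hardness in Theorem~\ref{th:hard}. These four theorems are numbered as in \citet{Conitzer24}. No result of that paper is used.

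\section{Definitions and Notation}

A game has $n$ players with finite action sets $A_i$, a finite outcome set $O$, and an outcome function $o:A\to O$ given as a table. Here $A=\prod_i A_i$, and we write $A_{-i}=\prod_{j\neq i}A_j$. We identify a {\em type} with its utility vector $u\in[0,1]^O$, and write $\Theta_i$ for the set of types of player $i$. Distributions over $O$ are also vectors, and an outcome is identified with the point mass on it. Thus $u\cdot y$ is the expected utility of the distribution $y$. All numbers in the input are rational.

Until the section on richer constraints, $\Theta_i$ is specified by $m_i$ {\em comparisons} $r_{ik}\succeq_i s_{ik}$ between distributions over $O$:
\[
\Theta_i=\{u\in[0,1]^O : u\cdot(r_{ik}-s_{ik})\geq 0 \text{ for } k=1,\ldots,m_i\}.
\]
Total and partial orders over outcomes are the special cases in which all these distributions are point masses.

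\begin{definition}[\citealp{Conitzer24}]
A {\em mediated profile} $(p,q)$ consists of a distribution $p$ over $A$ and, for each $i$, a punishment distribution $q_{-i}$ over $A_{-i}$. Let
\[
y=\sum_{a\in A}p(a)\,o(a), \qquad
x_{ib}=\sum_{a_{-i}\in A_{-i}}q_{-i}(a_{-i})\,o(b,a_{-i})
\]
be the outcome distributions when nobody deviates and when player $i$ deviates to $b\in A_i$, respectively. The profile is a {\em robust equilibrium} if
\begin{equation}
u\cdot y\geq u\cdot x_{ib}\qquad\text{for all } i,\ b\in A_i,\ u\in\Theta_i.
\label{eq:robust}
\end{equation}
\end{definition}

The four problems ask whether the game has a robust equilibrium with the following property.
\begin{itemize}
\item {\sc EORE}: no further requirement.
\item {\sc SIRE}: $p(a^*)>0$, for a given $a^*\in A$.
\item {\sc AARE}: $p=p^*$, for a given distribution $p^*$.
\item {\sc OMIRE}: $\sum_a p(a)g(a)\geq T$, for given $g:A\to[0,1]$ and $T$.
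\end{itemize}

The vectors $y$ and $x_{ib}$ are linear in $(p,q)$. So~\eqref{eq:robust}, together with the requirement that $p$ and each $q_{-i}$ sum to $1$, is a linear system in $|A|+\sum_i|A_{-i}|$ nonnegative variables. We call it {\em Linear Program 1}. If the types are listed explicitly, it has $O(\sum_i|\Theta_i||A_i|)$ constraints, which is Theorem 1 of \citet{Conitzer24}. (Nonnegativity constraints are never counted.) Its {\em separation problem} is to find a constraint violated by a given $(p,q)$, or to report that there is none.

Any LP whose feasible solutions project onto the set of robust equilibria solves all four problems and produces $(p,q)$. We respectively test feasibility, maximize $p(a^*)$, fix $p=p^*$, or maximize $\sum_a p(a)g(a)$.

We use three textbook facts~\citep{Schrijver03}.
\begin{itemize}
\item {\em Farkas' lemma.} If $d\in\mathbb R^N$ is not a nonnegative combination of $c_1,\ldots,c_m\in\mathbb R^N$, then some $w\in\mathbb R^N$ has $w\cdot c_k\geq0$ for all $k$ and $w\cdot d<0$.
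\item An explicitly given rational LP can be solved in polynomial time.
\item The maximum value of a flow in a network equals the minimum capacity of a cut. A maximum flow can be found in polynomial time, and a minimum cut can be read off from it. This fact is needed only for Theorem~\ref{th:partial}.
\end{itemize}

\section{Examples and Basic Results}

We first show that the calculation made for Figure~\ref{fi:intro} works in general.

\begin{lemma}
Let $x$ and $y$ be distributions over $O$. Then $u\cdot y\geq u\cdot x$ for all $u\in\Theta_i$ if and only if there are $\lambda_1,\ldots,\lambda_{m_i}\geq0$ with
\begin{equation}
y-x=\sum_k\lambda_k\,(r_{ik}-s_{ik}).
\label{eq:exchange}
\end{equation}
\label{le:exchange}
\end{lemma}
\begin{proof}
If~\eqref{eq:exchange} holds, take its inner product with $u\in\Theta_i$; every term on the right is nonnegative. If there are no such $\lambda_k$, Farkas' lemma gives $w\in\mathbb R^O$ with
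\begin{equation}
w\cdot(r_{ik}-s_{ik})\geq0\ \text{ for all } k,\qquad w\cdot(y-x)<0.
\label{eq:witness}
\end{equation}
The entries of a difference of two distributions sum to zero. Hence~\eqref{eq:witness} is preserved if we add a constant to all entries of $w$, and also if we multiply $w$ by a positive number. These two operations move $w$ into $[0,1]^O$, where it is a type that strictly prefers $x$ to $y$.
\end{proof}

The lemma also detects failure. In an example of \citet{Conitzer24}, the comparisons are $o_{11}\succeq o_{22}$ and $o_{11}\succeq 0.6o_{22}+0.4o_{23}$, with $y=o_{11}$ and $x=0.5o_{22}+0.5o_{23}$. Equation~\eqref{eq:exchange} forces $\lambda_2=5/4$ and $\lambda_1=-1/4$, so some type deviates.

Now let {\em Linear Program 2} have the nonnegative variables $p(a)$, $q_{-i}(a_{-i})$, and $\lambda_{ibk}$, and the constraints
\begin{align*}
&(\forall i,\ b\in A_i)\quad
\sum_{a}p(a)\,o(a)-\sum_{a_{-i}}q_{-i}(a_{-i})\,o(b,a_{-i})
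=\sum_{k}\lambda_{ibk}\,(r_{ik}-s_{ik});\\
&\sum_a p(a)=1;\qquad (\forall i)\quad \sum_{a_{-i}}q_{-i}(a_{-i})=1.
\end{align*}
Each equation in the first line is an equation of vectors in $\mathbb R^O$.

\begin{theorem}
Suppose that each type space is given by comparisons between outcomes or between distributions over outcomes. Then {\sc EORE}, {\sc SIRE}, {\sc AARE}, and {\sc OMIRE} can be solved in polynomial time, by one LP with $|A|+\sum_i|A_{-i}|+\sum_i m_i|A_i|$ variables and $n+1+|O|\sum_i|A_i|$ equations.
\label{th:main}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{le:exchange} to each pair $(i,b)$. It shows that $(p,q)$ is a robust equilibrium if and only if it extends to a feasible solution of Linear Program 2. That program has the stated size, and its coefficients are $0$, $\pm1$, or differences of two input probabilities.
\end{proof}

The next three sections supply the finer size bounds of the original theorems. They are not needed for polynomial-time solvability.

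\section{Total Orders}

For a total order, the variables $\lambda_{ibk}$ can be eliminated.

\begin{theorem}
With total orders, the four problems can be solved by one LP of polynomial size that has $O(|A|+\sum_i|A_{-i}|)$ variables and $O(|O|\sum_i|A_i|)$ constraints.
\label{th:total}
\end{theorem}
\begin{proof}
Fix $i$ and $b$, and sort the outcomes as $z_1\succeq_i\cdots\succeq_i z_{|O|}$. The comparisons between neighbors define $\Theta_i$. The entries of $d=y-x_{ib}$ sum to zero, so the equation $d=\sum_{k<|O|}\lambda_k(z_k-z_{k+1})$ has the unique real solution $\lambda_k=d(z_1)+\cdots+d(z_k)$. By Lemma~\ref{le:exchange}, the constraints for $(i,b)$ say that these $|O|-1$ linear functions of $(p,q)$ are nonnegative. If ties are allowed and $z_k$ is tied with $z_{k+1}$, the reverse comparison lets $\lambda_k$ have either sign, and we omit the $k$th inequality.
\end{proof}

\section{Partial Orders}

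When the comparisons are between outcomes, the $\lambda_k$ form a flow. Given distributions $x$ and $y$, build a network whose vertices are the outcomes, a source $\sigma$, and a sink $\tau$. For each outcome $z$, add an edge $\sigma\to z$ of capacity $x(z)$ and an edge $z\to\tau$ of capacity $y(z)$. For each comparison, add an edge $s_{ik}\to r_{ik}$ of capacity $1$. No flow has value greater than $1$.

\begin{lemma}
If the maximum flow has value $1$, then no type in $\Theta_i$ strictly prefers $x$ to $y$. Otherwise, let $U$ be the set of outcomes on the source side of a minimum cut. Then the indicator vector of $U$ is a type that strictly prefers $x$ to $y$.
\label{le:flow}
\end{lemma}
\begin{proof}
A flow of value $1$ saturates all edges at $\sigma$ and $\tau$. If $\lambda_k$ is its value on $s_{ik}\to r_{ik}$, then conservation of flow at the outcomes is exactly~\eqref{eq:exchange}. So $u\cdot(y-x)\geq0$ for every type $u$.

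Otherwise the cut has capacity less than $1$, so no comparison edge leaves $U$. That is, $s_{ik}\in U$ implies $r_{ik}\in U$, and the indicator of $U$ is a type. The capacity of the cut is then $x(O\setminus U)+y(U)=1-x(U)+y(U)$, which gives $y(U)<x(U)$.
\end{proof}

\begin{theorem}
With partial orders over outcomes, the four problems can be solved by one LP whose separation problem can be solved with $\sum_i|A_i|$ max-flow instances. Each instance for player $i$ has $O(|O|)$ vertices and $O(m_i)$ edges, where $m_i\leq|O|^2$.
\label{th:partial}
\end{theorem}
\begin{proof}
Use Linear Program 1. Check directly that $p$ and the $q_{-i}$ are distributions, and then apply Lemma~\ref{le:flow} to $x_{ib}$ and $y$ for each $(i,b)$. An outcome that occurs in no comparison lies on a separate two-edge path from $\sigma$ to $\tau$, whose flow and cut are determined by the smaller capacity. The remaining network has at most $2m_i$ outcomes and hence at most $5m_i$ edges.
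\end{proof}

This proof does not use Farkas' lemma. It also shows, with no further argument, that $0/1$ types suffice for partial orders over outcomes.

\section{Partial Orders over Outcome Distributions}

In the general case, the separation problem is the system~\eqref{eq:witness} itself.

\begin{theorem}
With partial orders over outcome distributions, the four problems can be solved by one LP whose separation problem can be solved with $\sum_i|A_i|$ LPs. Each of those for player $i$ has $|O|$ variables and $m_i+1$ constraints.
\label{th:dist}
\end{theorem}
\begin{proof}
Again use Linear Program 1, and check that $p$ and the $q_{-i}$ are distributions. For each $(i,b)$, look for $w\in\mathbb R^O$ with $w\cdot(r_{ik}-s_{ik})\geq0$ for all $k$ and $w\cdot(y-x_{ib})=-1$. Any type that violates~\eqref{eq:robust} for $(i,b)$ can be scaled to a solution. Conversely, any solution can be shifted and scaled to a violating type, as in Lemma~\ref{le:exchange}.
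\end{proof}

\section{Richer Constraints on Utilities}

A {\em preference-CNF formula} is a conjunction of disjunctions of atoms $z\succeq z'$, where $z,z'\in O$. Its types are the vectors $u\in[0,1]^O$ that satisfy it when $z\succeq z'$ is read as $u(z)\geq u(z')$. We keep the encoding of literals from \citet{Conitzer24}. Adding one unit clause per variable lets us use a game with a single column.

\begin{theorem}
For two players, with $\Theta_1$ given by a preference-CNF formula, each of {\sc EORE}, {\sc SIRE}, {\sc AARE}, and {\sc OMIRE} is coNP-hard. This holds for any type space of player 2, and even if player 2 has only one action.
\label{th:hard}
\end{theorem}
\begin{proof}
Let $\varphi$ be a SAT instance, with no empty clause. The outcomes are the variables of $\varphi$ and two further outcomes $o_0$ and $o_1$. To define $\Theta_1$, replace each literal $v$ of $\varphi$ by $v\succeq o_1$ and each literal $\neg v$ by $o_0\succeq v$, and add the unit clause $o_1\succeq v$ for every variable $v$. Player 1 chooses the outcome, and player 2 has one action. Setting $q_{-2}=p$ satisfies every constraint of player 2. So $p$ is part of a robust equilibrium if and only if
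\[
u\cdot p\geq u(z)\qquad\text{for all } z\in O,\ u\in\Theta_1.
\]
The indicator of $o_0$ satisfies every atom of the formula, so it is a type, and it forces $p=o_0$. By the unit clauses, $p=o_0$ fails the condition if and only if some type has $u(o_1)>u(o_0)$.

Such a type exists if and only if $\varphi$ is satisfiable. Given a satisfying assignment, give utility $1$ to $o_1$ and the true variables, and $0$ to all other outcomes. Conversely, given such a type, make $v$ true exactly when $u(v)\geq u(o_1)$. Every true atom $v\succeq o_1$ then makes $v$ true. Every true atom $o_0\succeq v$ gives $u(v)\leq u(o_0)<u(o_1)$ and makes $v$ false. Hence every clause of $\varphi$ is satisfied.

Thus a robust equilibrium exists if and only if $\varphi$ is unsatisfiable, and every robust equilibrium has $p=o_0$. This proves all four claims: let $a^*$ be the profile with outcome $o_0$, let $p^*(a^*)=1$, and let $g\equiv0$ and $T=0$.
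\end{proof}

\section{Which Steps Have Been Removed?}

The largest saving is in the proof of tractability. Lemma~\ref{le:exchange} replaces three separate arguments. It needs no reduction to $0/1$ types, no mechanism design problem, no flow computation, and no passage from separation to optimization. It also yields more, namely an LP of polynomial size for both kinds of partial orders. If the max-flow oracle is wanted for its own sake, Lemma~\ref{le:flow} replaces the perturbation argument, the reduction, and the cited algorithm together.

The other savings are smaller. The original oracle for distributions was already short, and ours is about as long; the gain is that the algorithm no longer depends on it. In the hardness proof, the single column removes the need for a preliminary result on pure equilibria, and one type is enough to determine $p$.

\section{Future Research}

Linear Program 2 has a variable for every action profile, as is natural when the outcome function is a table. For games described succinctly, there may be exponentially many profiles but few outcomes. Lemma~\ref{le:exchange} involves only distributions over outcomes, so it applies to those games unchanged. It would be interesting to identify the representations for which the attainable distributions $y$ and $(x_{ib})_{b\in A_i}$ also have small linear descriptions.

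\end{document}
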